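\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{result}[theorem]{Result}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\lam}{\lambda}
\newcommand{\Sn}{S_n(\Omega)}
\newcommand{\Sig}{\Sigma^n(\Omega)}
\newcommand{\ch}{\mathbf{c}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\lrarw}{\longrightarrow}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

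\begin{document}

\title[The sharp spectral Cartan theorem]{On the sharp form of the spectral Cartan theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sn$ be the set of $n\times n$ matrices with all eigenvalues in a planar domain $\Omega$, and let
$A\in\Sn$ be arbitrary. We prove that the holomorphic self-maps $\Psi$ of $\Sn$ with $\Psi(A)=A$ and
$\Psi'(A)=\I$ are all spectrum-preserving if and only if $\Omega$ omits at least $n+1$ points of $\C$.
This answers a question of Bera, Chandel and Londhe, whose theorem needs $2n$ omitted points and a
diagonalizable or non-derogatory $A$. When $\Omega$ omits $n+1$ points and $A$ is derogatory, we show that
$\Psi(W)=u(W)Wu(W)^{-1}$ for a holomorphic map $u:\Sn\to GL_n(\C)$. This stronger conclusion fails for every
non-derogatory $A$. It is deduced from a classification of all spectrum-preserving holomorphic self-maps of $\Sn$.
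\end{abstract}
\maketitle

\section{Introduction and statement of main results}\label{S:intro}

By Cartan's uniqueness theorem, the only holomorphic self-map of a bounded domain that agrees with the identity to
first order at some point is the identity itself. Wu \cite{Wu} showed that tautness may replace boundedness.
In this article we determine how much of this rigidity survives on a family of matrix domains that are
covered by entire curves.
\smallskip

Throughout, $n\geq 2$ and $\Omega\subset\C$ is a domain. With $\sigma(W)$ denoting the spectrum of $W$, put
\[
 \Sn:=\{W\in M_n(\C):\sigma(W)\subset\Omega\}.
\]
For the unit disc $\D$ this is the \emph{spectral unit ball}. For $z\in\C^n$ let
$P_z(t):=t^n+\sum_{j=1}^n(-1)^jz_jt^{n-j}$, and define $\ch:M_n(\C)\lrarw\C^n$ and $\pi_n:\C^n\lrarw\C^n$ by
\[
 P_{\ch(W)}(t)=\det(t\I-W),\qquad P_{\pi_n(\mu)}(t)=\prod_{j=1}^n(t-\mu_j).
\]
Then $\ch$ maps $\Sn$ onto the \emph{symmetrized product} $\Sig:=\pi_n(\Omega^n)$. A self-map $\Psi$ of $\Sn$ is
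\emph{spectrum-preserving} if $\ch\circ\Psi=\ch$. A matrix is \emph{derogatory} if it has an eigenspace of
dimension at least two, and \emph{non-derogatory} otherwise.
\smallskip

Ransford and White \cite{RW} proved that a holomorphic self-map of $S_n(\D)$ with $\Psi(0)=0$ and $\Psi'(0)=\I$
is spectrum-preserving, although it need not be injective. Bera, Chandel and Londhe \cite[Theorem~1.2]{BCL}
obtained the same conclusion from $\Psi(A)=A$ and $\Psi'(A)=\I$ under two hypotheses:
$\#(\C\setminus\Omega)\geq 2n$, and $A$ is diagonalizable or non-derogatory. For other $A$ they showed that the
spectrum is preserved on an analytic subset \cite[Theorem~1.8]{BCL}. They left open whether it is
preserved everywhere, even for $n=3$.

Our first theorem removes the hypothesis on $A$ and replaces the one on $\Omega$ by a necessary and sufficient
condition. Recall that a linear map is \emph{unipotent} if $1$ is its only eigenvalue.

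\begin{theorem}\label{T:main}
Let $n\geq 2$, let $\Omega\subset\C$ be a domain, and let $A\in\Sn$ be any matrix. The following are equivalent.
\begin{itemize}
\item[$(a)$] $\#(\C\setminus\Omega)\geq n+1$.
\item[$(b)$] Every holomorphic self-map $\Psi$ of $\Sn$ such that $\Psi(A)=A$ and $\Psi'(A)$ is unipotent
(for instance, $\Psi'(A)=\I$) is spectrum-preserving.
\item[$(c)$] Every holomorphic automorphism $\Psi$ of $\Sn$ with $\Psi(A)=A$ and $\Psi'(A)=\I$ is spectrum-preserving.
\end{itemize}
\end{theorem}

\begin{remark}
The number $2n$ in \cite{BCL} is the exact threshold for the Kobayashi hyperbolicity of $\Sig$; see
Result~\ref{R:zwonek}. So the spectral Cartan theorem continues to hold in the range
$n+1\leq\#(\C\setminus\Omega)<2n$, where neither $\Sn$ nor $\Sig$ is hyperbolic. Below that range it cannot be rescued
by prescribing more derivatives, since our counterexamples agree with the identity at $A$ to any given order.
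\end{remark}

One may next ask whether $\Psi$ preserves more than the spectrum. Under the hypotheses of \cite{BCL}, the matrix
$\Psi(W)$ is similar to $W$ for $W$ \emph{near} $A$ \cite[Corollary~1.4]{BCL}. Our second theorem decides when this
must hold on all of $\Sn$. The derogatory matrices turn out to be the more rigid ones.

\begin{theorem}\label{T:conj}
Let $n\geq2$, let $\#(\C\setminus\Omega)\geq n+1$, and let $A\in\Sn$.
\begin{itemize}
\item[$(a)$] Suppose $A$ is derogatory. If $\Psi$ is a holomorphic self-map of $\Sn$ such that $\Psi(A)=A$ and
$\Psi'(A)$ is unipotent, then there is a holomorphic map $u:\Sn\lrarw GL_n(\C)$ with
\[
 \Psi(W)=u(W)\,W\,u(W)^{-1}\quad\text{for every }W\in\Sn.
\]
\item[$(b)$] Suppose $A$ is non-derogatory. Then some holomorphic self-map $\Psi$ of $\Sn$ with $\Psi(A)=A$ and
$\Psi'(A)=\I$ takes only non-derogatory values. In particular, $\Psi(W)$ is not similar to $W$ for any derogatory $W$.
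\end{itemize}
\end{theorem}

Part $(a)$ follows from Theorem~\ref{T:main} and the next result, which holds for every $\Omega$.

\begin{theorem}\label{T:class}
Let $n\geq 2$, let $\Omega\subset\C$ be any domain, and let $\Psi$ be a spectrum-preserving holomorphic self-map
of $\Sn$. Then $\Psi$ has exactly one of the following forms, with $u:\Sn\lrarw GL_n(\C)$ holomorphic:
\begin{itemize}
\item[$(1)$] $\Psi(W)=u(W)\,W\,u(W)^{-1}$;
\item[$(2)$] $\Psi(W)=u(W)\,W^{\top}u(W)^{-1}$;
\item[$(3)$] $\Psi(W)=u(W)\,s(\ch(W))\,u(W)^{-1}$, where $s:\Sig\lrarw\Sn$ is a holomorphic right inverse of $\ch$.
\end{itemize}
In case $(3)$, every value of $\Psi$ is non-derogatory.
\end{theorem}

\begin{remark}
The work closest to Theorems~\ref{T:conj} and~\ref{T:class} concerns invertible maps. Baribeau and Ransford
\cite{BR} showed that a spectrum-preserving diffeomorphism sends each matrix to a similar one. For
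spectrum-preserving automorphisms of $S_n(\D)$, a \emph{local} holomorphic conjugating matrix was found by Rostand
\cite{Ros} near matrices with distinct eigenvalues, and by Thomas \cite{Tho} near non-derogatory matrices.
Kosi\'nski \cite{Kos} treated the remaining points for $n=2$, and formulated the passage from local to global
conjugation as a Cousin-type problem. Dense subgroups of the automorphism group are described in \cite{Kos,AK}.
In the two theorems above $\Psi$ need not be injective, and $\Omega$ may have any connectivity.
\end{remark}

The proofs rest on the following ideas.
\begin{itemize}[leftmargin=14pt]
\item As in \cite{RW,BCL}, we pass to a self-map $G$ of $\Sig$ with $G\circ\ch=\ch\circ\Psi$. Since the Jacobian of
$\Psi$ is not identically zero, Borel's lemma can take the place of hyperbolicity in constructing $G$.
\item A function with a simple zero at $\ch(A)$ pulls back under $\ch$ to one that vanishes to order at most $n$ at $A$.
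Hence $G'(\ch(A))$ inherits unipotence from the action of $\Psi$ on $n$-jets, whatever the Jordan form of $A$.
\item If $\Psi$ is spectrum-preserving, then $t\I-\Psi(W)$ and $t\I-W$ have the same determinant. Locally, this leaves
three possibilities for $t\I-\Psi(W)$ up to equivalence. They give the three forms in Theorem~\ref{T:class}.
\item The obstruction to gluing the local conjugating matrices is a line bundle. A computation with Chern classes
shows that it is always trivial.
\end{itemize}

Section~\ref{S:known} lists the results that we quote. Theorem~\ref{T:main} is proved in Sections~\ref{S:lemmas}
and~\ref{S:main}, and the other two theorems in Sections~\ref{S:prep} and~\ref{S:final}.

\section{Picard-type theorems and determinantal ideals}\label{S:known}

The first four results are needed for Theorem~\ref{T:main}.

\begin{result}[Wu, {\cite[Theorem~C]{Wu}}; see also {\cite[Chapter~2.1]{Aba}}]\label{R:wu}
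Let $f$ be a holomorphic self-map of a connected taut complex manifold, with $f(a)=a$. The eigenvalues of $f'(a)$ lie in
$\overline\D$, and those of modulus one have only trivial Jordan blocks. If $f'(a)=\I$, then $f$ is the identity.
\end{result}

\begin{result}[Zwonek, \cite{Zwo}]\label{R:zwonek}
The domain $\Sig$ is Kobayashi complete, hence taut, when $\#(\C\setminus\Omega)\geq 2n$. Otherwise it is not Kobayashi hyperbolic.
\end{result}

\begin{result}[Borel's lemma; see {\cite[Chapter~VII, \S1]{Lan}}]\label{R:borel}
Let $h_0,\dots,h_n$ be zero-free entire functions with $h_0+\dots+h_n=1$. If no non-empty subsum vanishes
identically, then every $h_j$ is constant.
\end{result}

\begin{result}[Griffiths--King, {\cite[\S8]{GK}}; see also \cite{Dah}]\label{R:GK}
Let $D\subset\PP^n$ be a union of finitely many, and at least $n+2$, hyperplanes in general position. A holomorphic map from a smooth
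irreducible affine variety of dimension $n$ to $\PP^n\setminus D$ whose Jacobian is not identically zero is rational.
\end{result}

The next two results are needed for Theorem~\ref{T:class}. For a matrix $B$ over a commutative ring, $I_k(B)$ denotes the
ideal generated by its $k\times k$ minors.

\begin{result}\label{R:det}
Let $r\geq 2$, let $Y$ be an $r\times r$ matrix of indeterminates, and let $y$ be a finite list of further indeterminates.
\begin{itemize}
\item[$(a)$] \textup{(Eagon--Northcott; \cite[(2.1)]{BV})} If $B$ is an $r\times r$ matrix over a Noetherian ring and
$I_{r-1}(B)$ is a proper ideal, then its height is at most $4$.
\item[$(b)$] \textup{(\cite[(2.5), (6.3)]{BV})} The ideal $I_{r-1}(Y)\subset\C[Y,y]$ is prime of height $4$.
\item[$(c)$] \textup{(Gulliksen--Neg\aa rd \cite{GN}; \cite[(2.26)]{BV})} If $H\in M_r(\C[Y,y])$ and
$\tr(\adj(Y)H)=0$, then $H=\alpha Y-Y\beta$ for some $\alpha,\beta\in M_r(\C[Y,y])$ with $\tr\alpha=\tr\beta$.
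\end{itemize}
\end{result}

\begin{result}[Frobenius, \cite{Fro}]\label{R:frob}
A linear self-map of $M_r(\C)$ that preserves the determinant has the form $Y\mapsto PYQ$ or $Y\mapsto PY^\top Q$, with $\det(PQ)=1$.
\end{result}

\section{Three preliminary lemmas}\label{S:lemmas}

Let $\kappa(z)$ be the companion matrix of $P_z$. Then $\ch\circ\kappa$ is the identity, and $W$ is similar to
$\kappa(\ch(W))$ exactly when $W$ is non-derogatory. Our first lemma is a variant of \cite[Lemma~3.3]{BCL}.
The use of entire curves inside similarity classes goes back to \cite{RW}.

\begin{lemma}\label{L:descent}
Let $\#(\C\setminus\Omega)\geq n+1$, and let $\Psi$ be a holomorphic self-map of $\Sn$ whose derivative is invertible
at some point. Then $G:=\ch\circ\Psi\circ\kappa$ is a holomorphic self-map of $\Sig$ with $G\circ\ch=\ch\circ\Psi$.
\end{lemma}

\begin{proof}
Take distinct points $p_0,\dots,p_n\notin\Omega$ and put $w_j:=\prod_{i\neq j}(p_j-p_i)^{-1}$. By Lagrange interpolation,
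$\sum_jw_jP(p_j)=1$ for every monic polynomial $P$ of degree $n$. So the functions
\[
 g_j(W):=w_j\det(p_j\I-\Psi(W)),\qquad 0\leq j\leq n,
\]
are zero-free on $\Sn$ and have sum $1$.

Let $J\subset\{0,\dots,n\}$ be non-empty and pick $l\in J$. The affine function $z\mapsto\sum_{j\in J}w_jP_z(p_j)$
equals $1$ when $P_z(t)=\prod_{i\neq l}(t-p_i)$. Its composition with $\ch$ is therefore a non-zero polynomial on
$M_n(\C)$. As the image of $\Psi$ has an interior point, $\sum_{j\in J}g_j\not\equiv0$. Thus there is a dense open subset
of $\Sn$ on which none of these subsums vanishes.

For $W$ in this subset and $C\in M_n(\C)$, Result~\ref{R:borel} shows that the entire functions
$\zeta\mapsto g_j(e^{\zeta C}We^{-\zeta C})$ are constant. The $g_j$ determine $\ch\circ\Psi$, and every invertible
matrix is an exponential. Hence $\ch(\Psi(SWS^{-1}))=\ch(\Psi(W))$ for all $S\in GL_n(\C)$, first for such $W$ and
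then, by continuity, for all $W\in\Sn$. It follows that $G\circ\ch=\ch\circ\Psi$ on the non-derogatory matrices, which are dense.
\end{proof}

The next lemma is what removes the restriction on $A$.

\begin{lemma}\label{L:unip}
Let $A\in M_n(\C)$ and $a=\ch(A)$. Let $\Psi$ and $G$ be germs of holomorphic self-maps of $M_n(\C)$ and $\C^n$ that fix $A$ and $a$
respectively, with $G\circ\ch=\ch\circ\Psi$. If $\Psi'(A)$ is unipotent, then so is $G'(a)$.
\end{lemma}

\begin{proof}
Write $\m_A$ and $\m_a$ for the ideals of holomorphic germs vanishing at $A$ and at $a$.
\smallskip

\noindent\textbf{Claim.} If $h\in\m_a$ and $h\circ\ch\in\m_A^{n+1}$, then $h'(a)=0$.
\smallskip

\noindent Choose $S$ so that $S^{-1}AS$ is upper triangular, with diagonal $\mu\in\C^n$. Then
\[
 \ch\big(A+S\diag(x)S^{-1}\big)=\pi_n(\mu+x),
\]
so $h(\pi_n(\mu+x))=O(|x|^{n+1})$. For $z$ near $a$, the continuity of roots lets us write $z=\pi_n(\mu+x)$ with $x$
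so small that $\mu_j$ is a root of $P_a$ nearest to $\mu_j+x_j$, for every $j$. Then
\[
 |x_j|^n\leq|P_a(\mu_j+x_j)|=|(P_a-P_z)(\mu_j+x_j)|=O(|z-a|).
\]
Hence $h(z)=O(|z-a|^{(n+1)/n})$, and the claim follows.
\smallskip

The pull-back $\Psi^*$ acts on $\m_A^k/\m_A^{k+1}$ as the $k$-th symmetric power of the dual of $\Psi'(A)$, which is
unipotent. So there is an $N$ with $(\Psi^*-1)^N\m_A\subset\m_A^{n+1}$. For any $h\in\m_a$ we get
\[
 \big((G^*-1)^Nh\big)\circ\ch=(\Psi^*-1)^N(h\circ\ch)\in\m_A^{n+1}.
\]
By the claim, $h'(a)\circ(G'(a)-\I)^N=0$. Since $h$ is arbitrary, $(G'(a)-\I)^N=0$.
\end{proof}

The third lemma is Cartan's theorem for $\Sig$. When $\C\setminus\Omega$ is finite, it reflects the known finiteness
properties of varieties of logarithmic general type; compare \cite[Chapter~11]{Iit}. We argue directly from Result~\ref{R:GK}.

\begin{lemma}\label{L:cartan}
Let $\#(\C\setminus\Omega)\geq n+1$, and let $G$ be a holomorphic self-map of $\Sig$. If $G(a)=a$ and $G'(a)$ is unipotent
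for some $a$, then $G$ is the identity.
\end{lemma}

\begin{proof}
If $\C\setminus\Omega$ is infinite, this follows from Results~\ref{R:wu} and~\ref{R:zwonek}. So let
$\C\setminus\Omega=\{p_1,\dots,p_k\}$, with $d:=k-n\geq1$. Put $f_j(z):=P_z(p_j)$ and $F:=f_1\cdots f_k$, so that
$\Sig=\{F\neq0\}$. View $\PP^n$ as the space of non-zero polynomials $P$ of degree at most $n$, up to scalars.
Then $\Sig=\PP^n\setminus D$, where $D$ consists of the $k+1$ hyperplanes $\{P(p_j)=0\}$ and $\{\deg P<n\}$. No $n+1$ of
them meet, so they are in general position. By Result~\ref{R:GK}, $G$ is rational.

Each $f_j\circ G$ is a rational function without zeros or poles in $\{F\neq0\}$. It is therefore a constant times a
product of integer powers of $f_1,\dots,f_k$. So $G^*$ maps the span of the forms $df_j/f_j$ into itself. The same then holds for
the span $\mathcal V$ of their $n$-fold wedge products.

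Let $\mathcal P_d$ be the space of polynomials on $\C^n$ of degree at most $d$, and let $dz=dz_1\wedge\dots\wedge dz_n$.
We assert that
\begin{equation}\label{E:forms}
 \mathcal V=\{Q\,dz/F:Q\in\mathcal P_d\}.
\end{equation}
Let $E\subset\{1,\dots,k\}$ have $n$ elements. By Vandermonde's formula, $\bigwedge_{j\in E}df_j/f_j$ is a non-zero
multiple of $F_E\,dz/F$, where $F_E:=\prod_{j\notin E}f_j\in\mathcal P_d$. Among these polynomials, $F_E$ is the only one that is
non-zero at $\pi_n((p_j)_{j\in E})$, so they are linearly independent. Their number is $\binom kn=\dim\mathcal P_d$,
which proves \eqref{E:forms}.

Write $G^*(dz/F)=J\,dz/F$, where $0\neq J\in\mathcal P_d$. By \eqref{E:forms}, $J\cdot(Q\circ G)\in\mathcal P_d$ for all
$Q\in\mathcal P_d$. Let $G=(Q_1/Q_0,\dots,Q_n/Q_0)$, where the polynomials $Q_0,\dots,Q_n$ have no common factor. Taking
$Q=1,z_1^d,\dots,z_n^d$ gives
\[
 JQ_i^d/Q_0^d\in\mathcal P_d,\qquad 0\leq i\leq n.
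\]
Since the $Q_i$ have no common factor, $Q_0^d$ divides $J$. It then follows that $\deg Q_i\leq1$ for all $i$. As $G'(a)$ is invertible,
$G$ is the restriction of a projective linear automorphism of $\PP^n$.

This automorphism satisfies $G^{-1}(D)\subset D$, so it permutes the $k+1\geq n+2$ hyperplanes. Some iterate $G^N$ leaves each of them
invariant, and is the identity by general position. Then $G'(a)$ is unipotent and of finite order, so $G'(a)=\I$.
If $G(z)-z$ had a non-zero lowest homogeneous term at $a$, then $G^N(z)-z$ would begin with $N$ times that term. Hence $G$ is the identity.
\end{proof}

\section{The proof of Theorem~\ref{T:main}}\label{S:main}

The lemmas above give the positive part of the theorem. The counterexample combines the rank-one perturbations used for
pole placement in control theory with the formula for the flow of an overshear (for the latter, see \cite[Section~3]{AK}).

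\begin{proof}[The proof of Theorem~\ref{T:main}]
\textbf{$(a)$ implies $(b)$.} Lemma~\ref{L:descent} gives a self-map $G$ of $\Sig$ with $G\circ\ch=\ch\circ\Psi$. It fixes
$a=\ch(A)$, and $G'(a)$ is unipotent by Lemma~\ref{L:unip}. By Lemma~\ref{L:cartan}, $G$ is the identity, so $\ch\circ\Psi=\ch$.
\smallskip

\noindent\textbf{$(b)$ implies $(c)$.} This is immediate.
\smallskip

\noindent\textbf{$(c)$ implies $(a)$.} Suppose that $\C\setminus\Omega\subset\{p_1,\dots,p_n\}$, with the $p_j$ distinct. Let
$v:=(1,\dots,1)^\top$. Let $f(W)$ be the row vector with entries $\det(p_j\I-W)$, let $K(W)$ be the matrix with columns
$\adj(p_j\I-W)v$, and put $\Delta:=\det K$. At $W=\diag(p_1,\dots,p_n)$ the matrix $K(W)$ is diagonal and invertible,
so $\Delta\not\equiv0$. Fix $N\geq2$ and put
\[
 q(W):=\big((W-A)_{11}-(W-A)_{21}\big)^N.
\]
For every row vector $\xi$ we have
\begin{equation}\label{E:rankone}
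\begin{gathered}
 f(W+v\xi)=f(W)-\xi K(W),\\
 K(W+v\xi)=K(W),\qquad q(W+v\xi)=q(W).
\end{gathered}
\end{equation}
The first identity is the formula for the determinant of a rank-one perturbation. For the second, the $i$-th entry of
$\adj(B)v$ is the determinant of $B$ with its $i$-th column replaced by $v$, and this is unchanged when multiples of $v$ are added
to the columns of $B$. The third holds because the rows of $v\xi$ are equal.

For $\tau\in\C$, the function $\phi_\tau:=(1-e^{\tau q\Delta})/\Delta$ is entire on $M_n(\C)$ and divisible by $q$. Define
\[
 \Psi_\tau(W):=W+\phi_\tau(W)\,v\,f(W)\adj K(W).
\]
By \eqref{E:rankone}, $\Psi_\tau$ preserves $K$, $\Delta$ and $q$, and
\begin{equation}\label{E:scale}
 f\circ\Psi_\tau=e^{\tau q\Delta}f.
\end{equation}
Since $\phi_\tau+e^{\tau q\Delta}\phi_{\tau'}=\phi_{\tau+\tau'}$, we get $\Psi_{\tau'}\circ\Psi_\tau=\Psi_{\tau+\tau'}$.
So $\Psi_1$ is an automorphism of $M_n(\C)$. By \eqref{E:scale}, $p_j\in\sigma(\Psi_1(W))$ if and only if $p_j\in\sigma(W)$.
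Thus $\Psi_1$ restricts to an automorphism of $\Sn$, and
\[
 \Psi_1(W)=W+O(\|W-A\|^N).
\]
But $f$ depends only on $\ch$, and $e^{q\Delta}f\not\equiv f$. So $\Psi_1$ is not spectrum-preserving on $\Sn$, and $(c)$ fails.
\end{proof}

\section{Preparations for the proof of Theorem~\ref{T:class}}\label{S:prep}

In this section $\Omega$ is arbitrary and $\Psi$ is a spectrum-preserving holomorphic self-map of $\Sn$. Put
\[
 T(W,t):=t\I-W,\qquad T_\Psi(W,t):=t\I-\Psi(W),
\]
so that $\det T=\det T_\Psi$. We shall work on the sets
\[
 X:=\{x\in\Sn\times\C:\det T(x)=0\},\qquad Z:=\{x\in X:\dim\ker T(x)\geq2\}.
\]
Two holomorphic square matrices $B$ and $B'$ are \emph{equivalent at $x$}, written $B\sim B'$, if $B'=UBV$ near $x$ with $U$ and $V$
holomorphic and invertible.

\subsection{Local forms of $T_\Psi$}
The following proposition is an analytic counterpart of a theorem of Bruns. That theorem says that the generic determinantal hypersurface
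carries just three maximal Cohen--Macaulay modules of rank one; see \cite{BV,BL}. We give a direct proof for
convergent power series.

\begin{proposition}\label{P:local}
Let $x\in X$, and put $r:=\dim\ker T(x)$ and $\rho:=\dim\ker T_\Psi(x)$.
\begin{itemize}
\item[$(a)$] If $\rho\geq2$, then $\rho=r$, and $T_\Psi\sim T$ or $T_\Psi\sim T^\top$ at $x$.
\item[$(b)$] If $r=1$, then $\rho=1$ and $T_\Psi\sim T$ at $x$.
\item[$(c)$] If $r\geq2$, then $T$ and $T^\top$ are not equivalent at $x$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $R$ be the ring of holomorphic germs on $M_n(\C)\times\C$ at $x$, with maximal ideal $\m$. Multiply $T$ on both sides by constant
invertible matrices so that its value at $x$ becomes $\I_{n-r}\oplus0$, and call the resulting blocks $T_{ij}$. Row and column operations give
\[
 T\sim\I_{n-r}\oplus Y,\qquad Y:=T_{22}-T_{21}T_{11}^{-1}T_{12}.
\]
The entries of $T$, together with $t$, are coordinates on $M_n(\C)\times\C$. So the entries of $Y$ are part of a system of local
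coordinates $(Y,y)$ centred at $x$. In the same way $T_\Psi\sim\I_{n-\rho}\oplus B$, where $B$ has entries in $\m$. The germs
$\det B$ and $\det Y$ differ by a unit, which we absorb in a row of $B$. Thus
\begin{equation}\label{E:det}
 \det B=\det Y.
\end{equation}
Comparing orders of vanishing gives $1\leq\rho\leq r$. If $r=1$, then $\rho=1$ and $B=Y$, which proves $(b)$. To prove $(a)$, let $\rho\geq2$.
\smallskip

\noindent\textbf{Step 1: $\rho=r$.} Differentiating \eqref{E:det} with respect to the entries of $Y$ gives
\[
 I_{r-1}(Y)\subset I_{\rho-1}(B)\subset\m
\]
in $R$. The associated graded ring of $R/I_{r-1}(Y)$ is $\C[Y,y]/I_{r-1}(Y)$, because the ideal is homogeneous. So, by
Result~\ref{R:det}$(b)$, $I_{r-1}(Y)$ is prime of height $4$ in $R$ as well. By Result~\ref{R:det}$(a)$, $I_{\rho-1}(B)$ lies in a prime of
height at most $4$. Hence $I_{\rho-1}(B)=I_{r-1}(Y)$. The $r^2$ minors generating $I_{r-1}(Y)$ are linearly independent forms of the same
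degree, so this ideal cannot be generated by fewer than $r^2$ elements. Therefore $\rho^2\geq r^2$, and $\rho=r$.
\smallskip

\noindent\textbf{Step 2: the linear part.} Write $B\equiv L(Y)+M(y)$ modulo $\m^2$, with $L$ and $M$ linear. The terms of degree
$r$ in \eqref{E:det} give $\det(L(Y)+M(y))=\det Y$. Setting $y=0$, we see that Result~\ref{R:frob} applies to $L$. Replace $B$ by $P^{-1}BQ^{-1}$, or by the
transpose of this matrix, to arrange that $L(Y)=Y$. This preserves \eqref{E:det}. The terms of degree one in $y$ now give $\tr(\adj(Y)M(y))=0$, so
$M=0$. Thus $B\equiv Y$ modulo $\m^2$, and it remains to show that $B\sim Y$.
\smallskip

\noindent\textbf{Step 3: the higher terms.} Let $k\geq2$. Suppose that $\det B_k=\det Y$ and $B_k\equiv Y+H$ modulo $\m^{k+1}$, with $H$
homogeneous of degree $k$. The terms of degree $r-1+k$ in $\det B_k$ give $\tr(\adj(Y)H)=0$. By Result~\ref{R:det}$(c)$,
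$H=\alpha Y-Y\beta$ with $\tr\alpha=\tr\beta$, and we may take $\alpha,\beta$ homogeneous of degree $k-1$. Then
$B_{k+1}:=e^{-\alpha}B_ke^{\beta}$ has determinant $\det Y$ and is congruent to $Y$ modulo $\m^{k+1}$.

Starting from $B_2=B$, we obtain for each $k$ matrices $U_k,V_k\equiv\I$ modulo $\m$ with $BV_k\equiv U_kY$ modulo $\m^k$. Hence
$B-Y\in\mathcal M+\m^kM_r(R)$ for every $k$, where
\[
 \mathcal M:=\{\alpha Y-B\beta:\alpha,\beta\in\m M_r(R)\}
\]
is an $R$-submodule of $M_r(R)$. Krull's intersection theorem, applied to $M_r(R)/\mathcal M$, gives $B-Y\in\mathcal M$. That is,
$B(\I+\beta)=(\I+\alpha)Y$ for some $\alpha,\beta\in\m M_r(R)$. This proves $(a)$.
\smallskip

For $(c)$, suppose that $UT=T^\top V$ near $x$, with $U,V$ invertible. Take linearly independent $v,w\in\ker T(x)$. Differentiate the
identity at $x$ in a direction $(H,0)$, and multiply by $w^\top$ on the left and by $v$ on the right. The terms containing derivatives of $U$ and $V$
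vanish, leaving
\[
 w^\top U(x)Hv=(Hw)^\top V(x)v\quad\text{for all }H\in M_n(\C).
\]
We can choose $H$ with $Hw=0$ and $w^\top U(x)Hv\neq0$, which is a contradiction.
\end{proof}

We pass from equivalence to similarity by a contour integral, a device familiar from the theory of operator functions; compare \cite{GKL}.

\begin{lemma}\label{L:similar}
Let $W_0\in\Sn$, and suppose that $T_\Psi\sim T$ at $(W_0,\lam)$ for every $\lam\in\sigma(W_0)$. Then
$\Psi(W)=u(W)Wu(W)^{-1}$ near $W_0$, with $u$ holomorphic and invertible.
\end{lemma}

\begin{proof}
Let $E$ be a union of small disjoint closed discs centred at the eigenvalues of $W_0$. For $W$ near $W_0$ and $t$ near $E$ we have
$UT=T_\Psi V$ with $U,V$ holomorphic and invertible, and $\sigma(W)$ lies in the interior of $E$. Define
\[
 u(W):=\frac1{2\pi i}\int_{\partial E}VT^{-1}\,dt=\frac1{2\pi i}\int_{\partial E}T_\Psi^{-1}U\,dt.
\]
For a polynomial $f$, both $T^{-1}(f(t)\I-f(W))$ and $(f(t)\I-f(\Psi(W)))T_\Psi^{-1}$ are polynomials in $t$. So
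\[
 u(W)f(W)=\frac1{2\pi i}\int_{\partial E}f(t)\,VT^{-1}\,dt=f(\Psi(W))\,u(W).
\]
In particular $u(W)W=\Psi(W)u(W)$. If $u(W)v=0$, then $\int_{\partial E}f(t)VT^{-1}v\,dt=0$ for all $f$. So $VT^{-1}v$, as a
function of $t$, has no poles in $E$. Then $(t\I-W)^{-1}v$ is entire and vanishes at infinity, so $v=0$.
\end{proof}

\subsection{Line bundles on $X$}
Let $\Fl$ be the manifold of complete flags $F=(F_1\subset\dots\subset F_n)$ in $\C^n$, and put $F_0=0$. We use the
Grothendieck--Springer space
\[
 \widehat X_n:=\{(W,F)\in\Sn\times\Fl:WF_i\subset F_i\text{ for all }i\}.
\]
Let $\lam_i(W,F)$ be the eigenvalue of $W$ on $F_i/F_{i-1}$. The map
\begin{equation}\label{E:homotopy}
 \widehat X_n\lrarw\Omega^n\times\Fl,\qquad(W,F)\longmapsto(\lam_1,\dots,\lam_n,F),
\end{equation}
is a bundle of affine spaces, and so a homotopy equivalence. Define $q_i:\widehat X_n\lrarw X$ by $q_i(W,F):=(W,\lam_i(W,F))$.
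Fix a point $\omega\in\Omega$.

\begin{lemma}\label{L:H1}
For every $m\geq1$, the group $H_1(S_m(\Omega),\Z)$ is free abelian.
\end{lemma}

\begin{proof}
Since $H_1(\Omega,\Z)$ is free abelian, it suffices to show that the map $\iota(z):=\diag(z,\omega,\dots,\omega)$ induces an isomorphism on $H_1$.
A cycle that is not null-homologous in $\Omega$ winds around some $p\notin\Omega$. The zero-free function $\det(p\I-W)$ then has non-zero
winding number along its image. So $\iota_*$ is injective.

Let $\mathcal B\subset S_m(\Omega)$ be a ball centred at $\omega\I$, and take a base point in $\mathcal B$ with distinct eigenvalues.
Any loop can be deformed into the set of matrices with distinct eigenvalues, since the complement of that set is a proper analytic subset. Over that set,
$\widehat X_m$ is a finite covering, so the loop lifts to a path. The preimage of $\mathcal B$ in $\widehat X_m$ is path connected, as one sees by moving $W$
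linearly to $\omega\I$ with $F$ fixed. We may therefore close up the path inside this preimage. As $\mathcal B$ is convex, this shows that
$\pi_1(\widehat X_m)\to\pi_1(S_m(\Omega))$ is onto.

Flag manifolds are simply connected. So, by \eqref{E:homotopy}, $H_1(S_m(\Omega),\Z)$ is generated by loops of diagonal matrices in which one entry varies and the
others equal $\omega$. Each such loop is conjugate by a permutation matrix to a loop in $\iota(\Omega)$. Since $GL_m(\C)$ is connected, $\iota_*$ is onto.
\end{proof}

\begin{lemma}\label{L:pic}
Let $\mathcal N$ be a holomorphic line bundle on $X$. If $c_1(q_1^*\mathcal N)=0$ in $H^2(\widehat X_n,\R)$, then $\mathcal N$ is holomorphically trivial.
\end{lemma}

\begin{proof}
Each boundary point of $\Sn$ is a pole of $1/\det(p\I-W)$ for some $p\notin\Omega$. So $\Sn$ is a domain of holomorphy and $X$ is a Stein space.
By the exponential sequence, it suffices to prove that $c_1(\mathcal N)=0$ in $H^2(X,\Z)$.

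The map $q_1$ factors through
\[
 \widetilde X:=\{(W,\ell)\in\Sn\times\PP^{n-1}:W\ell\subset\ell\}
\]
by way of $(W,F)\mapsto(W,F_1)$. We show that each of the maps
\[
 H^2(X,\Z)\lrarw H^2(\widetilde X,\Z)\lrarw H^2(\widetilde X,\R)\lrarw H^2(\widehat X_n,\R)
\]
is injective.

The map $\varepsilon:\widetilde X\to X$ is proper, and its fibres are projective spaces. So $\varepsilon_*\Z=\Z$ and $R^1\varepsilon_*\Z=0$. The Leray
spectral sequence shows that the first map is injective.

The manifold $\widetilde X$ is a fibre bundle over $\PP^{n-1}$ with fibre $\Omega\times\C^{n-1}\times S_{n-1}(\Omega)$, and it has the section
$\ell\mapsto(\omega\I,\ell)$. So it is connected and has the same fundamental group as the fibre. By Lemma~\ref{L:H1}, $H_1(\widetilde X,\Z)$ is free abelian. Hence
$H^2(\widetilde X,\Z)=\operatorname{Hom}(H_2(\widetilde X,\Z),\Z)$, and the second map is injective.

Finally, $\widehat X_n\to\widetilde X$ is a proper map of degree $(n-1)!$ between connected oriented manifolds of the same dimension. By Poincar\'e duality it is
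injective on real cohomology.
\end{proof}

\subsection{From local to global conjugation}
We now solve the gluing problem. For $n=2$ and $\Phi$ the identity, the cocycle below is the one considered in \cite{Kos}.

\begin{proposition}\label{P:glue}
Suppose that either
\begin{itemize}
\item[$(i)$] $\Phi$ is the identity map of $\Sn$, or
\item[$(ii)$] all values of $\Psi$ are non-derogatory and $\Phi=\Psi\circ\kappa\circ\ch$.
\end{itemize}
Assume that $\Sn$ has an open cover $\{\mathcal U_\alpha\}$ with holomorphic maps $u_\alpha:\mathcal U_\alpha\to GL_n(\C)$ such that
$\Psi=u_\alpha\Phi u_\alpha^{-1}$ on $\mathcal U_\alpha$. Then $\Psi=u\Phi u^{-1}$ for some holomorphic $u:\Sn\to GL_n(\C)$.
\end{proposition}

\begin{proof}
For an open set $\mathcal U\subset\Sn$, let $X_{\mathcal U}$ be the part of $X$ above $\mathcal U$. By Weierstrass division,
\[
 \hol(X_{\mathcal U})=\hol(\mathcal U)[t]/(\det T).
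\]
By the Cayley--Hamilton theorem, substituting $\Phi(W)$ for $t$ defines a ring homomorphism $g\mapsto g[\Phi]$ from $\hol(X_{\mathcal U})$ to the holomorphic
matrices on $\mathcal U$. The eigenvalues of $g[\Phi](W)$ are the numbers $g(W,\lam)$ with $\lam\in\sigma(W)$. So $g[\Phi]$ is invertible exactly when $g$ is zero-free.

The matrix $u_\alpha^{-1}u_\beta$ commutes with $\Phi$. Wherever $\Phi$ is non-derogatory, it is therefore a unique linear combination of
$\I,\Phi,\dots,\Phi^{n-1}$, with holomorphic coefficients. In case $(ii)$ this accounts for all points. In case $(i)$ the coefficients extend across the
derogatory matrices, which form an analytic set of codimension $3$. Hence
\[
 u_\beta=u_\alpha\,g_{\alpha\beta}[\Phi]
\]
for unique zero-free functions $g_{\alpha\beta}\in\hol(X_{\mathcal U_\alpha\cap\mathcal U_\beta})$. By uniqueness they form a cocycle. Let $\mathcal N$ be the
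line bundle on $X$ with local frames $e_\alpha$ related by $e_\beta=g_{\alpha\beta}e_\alpha$.

If $\mathcal N$ has a zero-free holomorphic section, given locally by $h_\alpha e_\alpha$, then $h_\alpha=g_{\alpha\beta}h_\beta$. The matrices
$u_\alpha h_\alpha[\Phi]$ then agree on overlaps and define the required $u$. So it suffices to prove that $\mathcal N$ is trivial.

From now on cohomology has real coefficients. Put $\nu_i:=c_1(q_i^*\mathcal N)$. By Lemma~\ref{L:pic}, we need only show that $\nu_1=0$. Using
\eqref{E:homotopy}, identify $H^*(\widehat X_n)$ with $H^*(\Omega^n)\otimes H^*(\Fl)$. In particular,
$H^2(\widehat X_n)=H^2(\Omega^n)\oplus H^2(\Fl)$. Since $q_i$ is constant on $\{\omega\I\}\times\Fl$, we have
\begin{equation}\label{E:nu}
 \nu_i\in H^2(\Omega^n),\qquad 1\leq i\leq n.
\end{equation}

\noindent\textbf{Case $(i)$.} Let $E_i:=F_i/F_{i-1}$ and $x_i:=c_1(E_i)\in H^2(\Fl)$. Recall that $\sum_ix_i=0$ and that $x_1,\dots,x_{n-1}$ are linearly
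independent. For $(W,F)\in\widehat X_n$, the matrix $g_{\alpha\beta}[\Phi](W)$ preserves $F$ and acts on $E_i$ as multiplication by $g_{\alpha\beta}(W,\lam_i)$.
Hence the flag $F':=u_\alpha(W)F$ does not depend on $\alpha$, and the maps $v\otimes e_\alpha\mapsto u_\alpha v$ define an isomorphism
\[
 E_i\otimes q_i^*\mathcal N\cong F'_i/F'_{i-1}.
\]
The bundles $F_i'$ filter the trivial bundle of rank $n$. So $\prod_i(1+x_i+\nu_i)=1$, and therefore
\[
 \sum_i(x_i+\nu_i)=0,\qquad\sum_i(x_i+\nu_i)^2=0.
\]
The first relation gives $\sum_i\nu_i=0$. The component of the second in $H^2(\Omega^n)\otimes H^2(\Fl)$ gives
\[
 0=\sum_{i=1}^n\nu_i\otimes x_i=\sum_{i=1}^{n-1}(\nu_i-\nu_n)\otimes x_i.
\]
So the $\nu_i$ are all equal, and hence all zero.
\smallskip

\noindent\textbf{Case $(ii)$.} If $W$ is a companion matrix, then $\Psi(W)=\Phi(W)$. So $u_\alpha(W)$ commutes with $\Phi(W)$ and is a polynomial in it,
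say $u_\alpha=k_\alpha[\Phi]$, where $k_\alpha$ has degree less than $n$ in $t$ and depends continuously on $W$. These functions are zero-free on $X$ and satisfy
$k_\beta=k_\alpha g_{\alpha\beta}$. Thus $k_\alpha^{-1}e_\alpha$ trivializes $\mathcal N$ over the part of $X$ above the companion matrices.

Define $j:\Omega^n\to\widehat X_n$ by $j(\mu)=(W,F)$, where
\[
 W:=\kappa(\pi_n(\mu)),\qquad F_i:=\ker\prod_{l\leq i}(W-\mu_l\I).
\]
Since $W$ is non-derogatory, $\dim F_i=i$, so $j$ is well defined and continuous. Also $\lam_i(j(\mu))=\mu_i$, so $j^*$ is the identity on the summand
$H^2(\Omega^n)$. By the trivialization just found, $j^*\nu_1=0$. Now \eqref{E:nu} gives $\nu_1=0$.
\end{proof}

\section{The proofs of Theorems~\ref{T:class} and~\ref{T:conj}}\label{S:final}

It remains to see that the same local form occurs at all points of $Z$, and to identify this form when $\Psi'(A)$ is unipotent.

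\begin{proof}[The proof of Theorem~\ref{T:class}]
We first check that $Z$ is connected. Let $(W,t)\in Z$. Conjugating along a path in $GL_n(\C)$, we may assume that $W$ is upper triangular and that the first two
standard basis vectors are eigenvectors for $t$. Scale the off-diagonal entries to zero, and then move the other diagonal entries to $t$ within $\Omega$.
This joins $(W,t)$ inside $Z$ to the connected set $\{(t\I,t):t\in\Omega\}$.

Consider the subsets
\begin{align*}
 Z_1&:=\{x\in Z:T_\Psi\sim T\text{ at }x\},\\
 Z_2&:=\{x\in Z:T_\Psi\sim T^\top\text{ at }x\},\\
 Z_3&:=\{x\in Z:\dim\ker T_\Psi(x)=1\}.
\end{align*}
They are open in $Z$. By Proposition~\ref{P:local} they are disjoint and cover $Z$. So $Z=Z_i$ for exactly one $i$.

If $Z=Z_1$, then $T_\Psi\sim T$ at every point of $X$, by Proposition~\ref{P:local}$(b)$. Lemma~\ref{L:similar} and Proposition~\ref{P:glue}$(i)$ give form $(1)$.

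If $Z=Z_2$, the previous case applies to the map $W\mapsto\Psi(W)^\top$. Transposing gives form $(2)$.

If $Z=Z_3$, then all values of $\Psi$ are non-derogatory, again by Proposition~\ref{P:local}$(b)$. Put $s:=\Psi\circ\kappa$, a right inverse of $\ch$, and
$\Phi:=s\circ\ch$. Let $v$ be a cyclic vector for $\Psi(W_0)$. For $W$ near $W_0$, the matrix with columns $v,\Psi(W)v,\dots,\Psi(W)^{n-1}v$ is invertible
and conjugates $\kappa(\ch(W))$ to $\Psi(W)$. The same applies to $\Phi$. So $\Psi$ and $\Phi$ are locally holomorphically conjugate, and
Proposition~\ref{P:glue}$(ii)$ gives form $(3)$.

Finally, let $s$ be any holomorphic right inverse of $\ch$. Then $\ch'(s(z))$ is surjective for every $z$. For each $\lam$, the function
$W\mapsto\det(\lam\I-W)$ is a non-constant affine function of $\ch(W)$, so its derivative at $s(z)$ is non-zero. This means that $\adj(\lam\I-s(z))\neq0$
for all $\lam$, so $s(z)$ is non-derogatory. Thus a map of form $(3)$ has only non-derogatory values. It follows that form $(i)$ forces $Z=Z_i$ for $i=1,2,3$,
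so the three forms exclude one another.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{T:conj}]
\textbf{The derogatory case.} By Theorem~\ref{T:main}, $\Psi$ is spectrum-preserving. It takes the derogatory value $A$, so it is not of form $(3)$ in
Theorem~\ref{T:class}. Suppose it is of form $(2)$, and put $S:=u(A)$. Then $SA^\top S^{-1}=A$ and
\[
 \Psi'(A)H=SH^\top S^{-1}+[L(H),A],\qquad L(H):=\big(u'(A)H\big)S^{-1}.
\]
Choose $\lam$ such that $K:=\ker(A-\lam\I)$ and $K':=\ker(A^\top-\lam\I)$ have dimension $r\geq2$. From $AS=SA^\top$ and $AS^\top=S^\top A^\top$ we get
$SK'=S^\top K'=K$.

Embed $K'\otimes K$ in the dual of $M_n(\C)$ by letting $w\otimes v$ act as $H\mapsto w^\top Hv$. These functionals vanish on all commutators $[C,A]$, so
\[
 w^\top\big(\Psi'(A)H\big)v=w^\top SH^\top S^{-1}v=(S^{-1}v)^\top H\,(S^\top w).
\]
Thus the dual of $\Psi'(A)$ preserves $K'\otimes K$ and acts there by
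\[
 \Lambda(w\otimes v)=S^{-1}v\otimes S^\top w.
\]
Let $\theta$ be the trace of $S^{-1}S^\top$ on $K'$. Then $\tr\Lambda=\theta$ and $\tr\Lambda^2=\theta^2$. Since $\Lambda$ is unipotent, both traces
equal $r^2$. So $r^4=r^2$, contradicting $r\geq2$. Hence $\Psi$ is of form $(1)$.
\medskip

\noindent\textbf{The non-derogatory case.} Choose $S$ with $A=S\kappa(\ch(A))S^{-1}$, and put $\Phi(W):=S\kappa(\ch(W))S^{-1}$. A right inverse of $\ch$ passes
through $A$, so $\ker\ch'(A)$ has dimension $n^2-n$. This kernel contains all commutators $[C,A]$. They also form a space of dimension $n^2-n$, because the commutant
of $A$ has dimension $n$. So the two spaces coincide.

Differentiating $\ch\circ\Phi=\ch$ at $A$ shows that $H-\Phi'(A)H\in\ker\ch'(A)$ for all $H$. Hence there is a linear self-map $L$ of $M_n(\C)$ with
$H-\Phi'(A)H=[L(H),A]$. Define
\[
 \Psi(W):=e^{L(W-A)}\,\Phi(W)\,e^{-L(W-A)}.
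\]
This is a holomorphic self-map of $\Sn$ with only non-derogatory values. It fixes $A$, and $\Psi'(A)H=[L(H),A]+\Phi'(A)H=H$.
\end{proof}

\begin{remark}
The last construction works equally well with $\Phi(W)=SW^\top S^{-1}$, where $SA^\top S^{-1}=A$. So at a non-derogatory matrix $A$, all three forms in
Theorem~\ref{T:class} occur among the maps with $\Psi(A)=A$ and $\Psi'(A)=\I$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Aba} M.~Abate, \emph{Iteration Theory of Holomorphic Maps on Taut Manifolds}, Mediterranean Press, Rende, 1989.

\bibitem{AK} R.~B.~Andrist and F.~Kutzschebauch, \emph{The fibred density property and the automorphism group of the spectral ball}, Math. Ann. \textbf{370} (2018); arXiv:1501.07475.

\bibitem{BR} L.~Baribeau and T.~J.~Ransford, \emph{Non-linear spectrum-preserving maps}, Bull. London Math. Soc. \textbf{32} (2000), 8--14.

\bibitem{BCL} S.~Bera, V.~S.~Chandel and M.~Londhe, \emph{On a spectral version of Cartan's theorem}, arXiv:2105.11284.

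\bibitem{BV} W.~Bruns and U.~Vetter, \emph{Determinantal Rings}, Lecture Notes in Math. 1327, Springer, 1988.

\bibitem{BL} R.-O.~Buchweitz and G.~J.~Leuschke, \emph{Factoring the adjoint and maximal Cohen--Macaulay modules over the generic determinant}, Amer. J. Math. \textbf{129} (2007); arXiv:math/0505315.

\bibitem{Dah} B.~Dahlberg, \emph{Holomorphic mappings into smooth projective varieties}, Ark. Mat. \textbf{12} (1974).

\bibitem{Fro} G.~Frobenius, \emph{\"Uber die Darstellung der endlichen Gruppen durch lineare Substitutionen}, Sitzungsber. Preuss. Akad. Wiss. Berlin (1897), 994--1015.

\bibitem{GKL} I.~C.~Gohberg, M.~A.~Kaashoek and D.~C.~Lay, \emph{Equivalence, linearization, and decomposition of holomorphic operator functions}, J. Funct. Anal. \textbf{28} (1978), 102--144.

\bibitem{GK} P.~Griffiths and J.~King, \emph{Nevanlinna theory and holomorphic mappings between algebraic varieties}, Acta Math. \textbf{130} (1973), 145--220.

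\bibitem{GN} T.~H.~Gulliksen and O.~G.~Neg\aa rd, \emph{Un complexe r\'esolvant pour certains id\'eaux d\'eterminantiels}, C. R. Acad. Sci. Paris S\'er. A \textbf{274} (1972), 16--18.

\bibitem{Iit} S.~Iitaka, \emph{Algebraic Geometry}, Graduate Texts in Math. 76, Springer, 1982.

\bibitem{Kos} \L.~Kosi\'nski, \emph{A local form of the automorphisms of the spectral ball}, arXiv:1202.5793.

\bibitem{Lan} S.~Lang, \emph{Introduction to Complex Hyperbolic Spaces}, Springer, 1987.

\bibitem{RW} T.~J.~Ransford and M.~C.~White, \emph{Holomorphic self-maps of the spectral unit ball}, Bull. London Math. Soc. \textbf{23} (1991), 256--262.

\bibitem{Ros} J.~Rostand, \emph{On the automorphisms of the spectral unit ball}, Studia Math. \textbf{155} (2003), 207--230.

\bibitem{Tho} P.~J.~Thomas, \emph{A local form for the automorphisms of the spectral unit ball}, Collect. Math. \textbf{59} (2008); arXiv:0801.3396.

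\bibitem{Wu} H.~Wu, \emph{Normal families of holomorphic mappings}, Acta Math. \textbf{119} (1967), 193--233.

\bibitem{Zwo} W.~Zwonek, \emph{Function theoretic properties of symmetric powers of complex manifolds}, J. Geom. Anal. \textbf{30} (2020); arXiv:1804.09600.

\end{thebibliography}

\end{document}
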